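# Long Steps Suffice: Parameter-free acceleration for model-based stochastic optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze accelerated, minibatched model-based (aProx) methods with arbitrary stepsizes, on unbounded domains, and under state-dependent noise. On interpolation problems the stepsize may be infinite. The resulting method has no parameters, yet its rate is minimax optimal in every problem constant and in the minibatch size. When the constraints are inactive, the rate holds with exponential confidence, although the noise has only two moments. A parameter-free restart rule adapts to unknown growth with no logarithmic overhead, and under quadratic growth it gives the optimal accelerated linear rate. Lower bounds show that these rates are sharp, and that no parameter-free guarantee of this form extends to general problems.

## 1. Introduction

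We study accelerated and minibatched model-based methods for the problem

$$\text{minimize }\ \phi(x):=f(x)+r(x),\quad f(x)=\mathbb E_P[F(x;S)],\qquad\text{subject to } x\in\mathcal X. \tag{1}$$

Here $S\sim P$ is a random sample and $\mathcal X\subset\mathbb R^n$ is closed and convex. The regularizer $r$ and each loss $F(\cdot;s)$ are closed convex functions, subdifferentiable on $\mathcal X$.

Model-based methods [1, 5] replace the linearization in a stochastic gradient step by a more faithful model of the sampled loss. Their appeal is that they tolerate badly chosen stepsizes. Chadha, Cheng, and Duchi [4] accelerated them and obtained error $O(LR^2/k^2+\sigma R/\sqrt{km})$ after $k$ minibatches of size $m$. That theorem assumes a bounded domain, uniformly bounded variance, and short steps computed from the smoothness constant $L$. It therefore leaves open whether acceleration preserves the robustness that motivates these methods.

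We show that it does. Our guarantees use the rate

$$\mathcal E(k,R):=\frac{LR^2}{k^2}+\frac{HR^2}{km}+\frac{\tau R^2}{\sqrt{km}}+\frac{\bar\sigma R}{\sqrt k},\qquad \bar\sigma:=G+\frac{\sigma}{\sqrt m}. \tag{2}$$

Here $R$ bounds the initial distance to a solution, $L$ and $G$ measure the smooth and nonsmooth parts of $f$, and $\sigma,\tau,H$ describe the noise (Assumption 1). Our results are as follows.

1. *Acceleration with arbitrary stepsizes.* Theorem 1 shows that a method with long steps competes with every well-tuned schedule of shorter steps, at an explicit price set by the accuracy of its model. It recovers the accelerated theorem of [4] up to numerical constants and removes the three restrictions above.

2. *Parameter-free optimal rates.* On interpolation problems the price is zero. Infinite stepsizes then give error $O(\mathcal E(k,R))$ at every $k$, with no knowledge of $L,G,\sigma,\tau,H$ or $R$ (Theorem 2). With inactive constraints, the error is $O(\mathcal E(k/t,R))$ with probability $1-e^{-t}$ (Theorem 3).

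3. *Adaptation to growth.* Theorem 4 analyzes a parameter-free restart rule. Under quadratic growth with constant $\lambda$ and $\bar\sigma=0$, it reaches distance $\epsilon$ in
$$O\Big(\Big(\sqrt{\tfrac L\lambda}+\tfrac{H}{\lambda m}+\tfrac{\tau^2}{\lambda^2m}\Big)\log\tfrac R\epsilon\Big)$$
expected iterations. The corresponding bound in [4, §4.1] has $L/\lambda$ in place of $\sqrt{L/\lambda}$ and requires a tuned stepsize.

4. *Optimality.* Section 5 gives matching lower bounds and shows that Theorem 2 cannot be extended to general problems.

### 1.1. Preliminaries

Assume that the solution set $\mathcal X^\star$ is nonempty, fix $x^\star\in\mathcal X^\star$, and write $\Delta(x)=\phi(x)-\phi(x^\star)$. Fix measurable subgradients $F'(x;s)$ and set $f'(x)=\mathbb E[F'(x;S)]$. We take $f'(x^\star)$ to certify optimality, meaning that $\langle f'(x^\star),x-x^\star\rangle+r(x)-r(x^\star)\ge0$ on $\mathcal X$. This is automatic when $f$ is differentiable. It implies

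$$0\le\psi(x):=f(x)-f(x^\star)-\langle f'(x^\star),x-x^\star\rangle\le\Delta(x)\qquad(x\in\mathcal X).$$

Iteration $k$ draws $m$ fresh independent samples, with average loss $F_k$ and average subgradient $F_k'$. Let $c_k=F_k(x^\star)+r(x^\star)$, and let $\mathbb E_{k-1}$ denote expectation given the earlier batches. At a query point $y_k$, the method builds a model $\Phi_k$ of $F_k+r$ with the following properties.

- **(C.i)** *Convexity.* The function $\Phi_k$ is closed and convex.
- **(C.ii)** *Consistency.* We have $\Phi_k(x^\star)\le c_k$, and on $\mathcal X$,
$$\Phi_k(x)\ge\operatorname{lin}_k(x):=F_k(y_k)+\langle F_k'(y_k),x-y_k\rangle+r(x).$$

These two properties are all that the accelerated analysis in [4] uses. Long steps need a third.

- **(C.iii)** *Accuracy $(\delta,\rho)$.* On $\mathcal X$ we have $\Phi_k(x)\ge c_k-\delta_k+\langle\zeta_k,x-x^\star\rangle$, where
$$\delta_k\ge0,\qquad \mathbb E_{k-1}\delta_k\le\delta,\qquad \mathbb E_{k-1}\zeta_k=0,\qquad \mathbb E_{k-1}\|\zeta_k\|_*^2\le\rho^2.$$

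We call a model *exact* if $\Phi_k\ge c_k$ on $\mathcal X$, so that $\delta=\rho=0$.

**Notation.** The function $h$ is differentiable and 1-strongly convex on $\mathcal X$ for a norm $\|\cdot\|$ with dual $\|\cdot\|_*$, and $D_h$ is its Bregman divergence. The initial point is $z_0\in\mathcal X$, and $R>0$ is any number with $D_h(x^\star,z_0)\le R^2/2$. The *Euclidean case* is $h=\frac12\|\cdot\|_2^2$. We use the convention $0\cdot\infty=0$.

### 1.2. Related work

The iteration we analyze is that of [4], which builds on Tseng [23] and Lan [15]. Woodworth and Srebro [24] found the optimal minibatch rate for uniformly smooth losses. Ilandarideva, Juditsky, Lan, and Li [9] obtained (2) with $\tau=G=0$, and the optimal rate under quadratic growth, by a gradient extrapolation method. Both works set stepsizes from the problem constants. For the three-sequence iteration, the bound in [9] has an extra term $\sqrt{LH}R^2/(k\sqrt m)$ unless the samples are smooth. Lemma 3 below removes that term.

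Two papers are closest to our infinite-step method. Deng, Lan, and Lin [6], following Lan's level methods [16], proved optimal parameter-free rates for essentially the same iteration in the deterministic setting with known optimal value. Gower et al. [8] used the same stochastic projection with uniform averaging weights. They proved unaccelerated rates, of order $(\log k)/k$ on smooth interpolation problems. The projection step and the monotonicity of the distance come from this line of work; what we add is its accelerated stochastic analysis. Stepsize robustness without acceleration is studied in [1, 17, 22].

For general stochastic problems, adaptive accelerated methods use a known diameter [12], light tails with logarithmic losses [14], or adaptively growing batches [10]. Some prior information is unavoidable [2, 3, 13]. High-probability accelerated rates under finite variance are known for gradient clipping with tuned thresholds [7]. Our proof of Theorem 3 borrows from that literature the device of controlling a martingale for as long as the error stays small.

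Parameter-free restarts are well developed for deterministic problems [6, 20, 21, 25], and Jiang, Tang, and Zhang [11] recently obtained optimal adaptation to growth in that setting. These methods compare exact function values, which are unavailable here. To our knowledge, no earlier stochastic method attains the rates of Theorems 2–4 without tuning, even under interpolation.

## 2. Methods

Set $x_0=z_0$ and $\theta_k=2/(k+1)$. Given deterministic stepsizes $\alpha_k$, iterate for $k\ge1$:

$$\begin{aligned}
y_k&=(1-\theta_k)x_{k-1}+\theta_kz_{k-1},\\
z_k&=\operatorname*{argmin}_{x\in\mathcal X}\Big\{\Phi_k(x)+\tfrac1{\alpha_k}D_h(x,z_{k-1})\Big\},\\
x_k&=(1-\theta_k)x_{k-1}+\theta_kz_k.
\end{aligned}\tag{3}$$

For exact models we allow $\alpha_k=\infty$. In that case $z_k$ minimizes $D_h(\cdot,z_{k-1})$ over $\{x\in\mathcal X:\Phi_k(x)\le c_k\}$. This set equals $\operatorname{argmin}_{\mathcal X}\Phi_k$ and contains $x^\star$.

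**Truncated models.** Take $\Phi_k=\max\{\operatorname{lin}_k,\Lambda_k\}$ for a known $\Lambda_k\le c_k$. Condition (C.iii) holds with $\rho=0$ and $\delta_k=c_k-\Lambda_k$. The same is true of the average of individually truncated models [4], with $\Lambda_k$ the average truncation level. In the unconstrained Euclidean case with $r=0$ and $g_k=F_k'(y_k)$, the first model gives

$$z_k=z_{k-1}-\min\Big\{\alpha_k,\ \frac{[F_k(y_k)+\langle g_k,z_{k-1}-y_k\rangle-\Lambda_k]_+}{\|g_k\|_2^2}\Big\}\,g_k .$$

Parallel workers thus need only average their losses and gradients.

**The proximal model.** Take $\Phi_k=F_k+r$. Since $f'(x^\star)$ certifies optimality, (C.iii) holds with $\delta=0$ and $\zeta_k=F_k'(x^\star)-f'(x^\star)$. Under Assumption 1 below, $\rho=\sigma/\sqrt m$.

**Restarts.** In the Euclidean case with exact models, an *epoch of length $T$ from $w$* runs (3) with $z_0=w$, infinite stepsizes, and fresh samples, and returns $x_T$. Each epoch starts where the previous one ended. Given $w_0\in\mathcal X$, phase $j=0,1,2,\dots$ starts at $w_j$ and has three steps.

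1. Run epochs of lengths $1,2,4,\dots,2^j$, arriving at $v_j$.
2. Let $n_j$ be $\big\lceil\log_2(\|v_j-w_0\|/\|v_j-w_j\|)\big\rceil$, clipped to $[1,2^j]$. If $v_j=w_j$, let $n_j=1$.
3. Run $n_j$ epochs of length $\lceil2^j/n_j\rceil$, arriving at $w_{j+1}$.

The number $n_j$ estimates how many bits of accuracy have been gained so far, so $2^j/n_j$ estimates the cost of one bit. Phases $0,\dots,j$ use at most $2^{j+3}$ iterations in total.

## 3. Non-Asymptotic Convergence Results

We work under the following assumption throughout.

**Assumption 1.** For all $x,y\in\mathcal X$,

$$f(x)\le f(y)+\langle f'(y),x-y\rangle+\tfrac L2\|x-y\|^2+G\|x-y\|, \tag{4}$$

$$\mathbb E\|F_k'(x)-f'(x)\|_*^2\le\tfrac1m\big(\sigma^2+\tau^2\|x-x^\star\|^2+H\psi(x)\big). \tag{5}$$

In proofs we may take $L>0$, by continuity. In the Euclidean case, (5) follows from its version for $m=1$. It covers the noise conditions of [4, §§3, 4.1] and [9].

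### 3.1. A guarantee for arbitrary stepsizes

Call $\beta_1,\dots,\beta_k>0$ *admissible* if $\beta_i/i$ is nonincreasing and

$$L\beta_1\le\frac18,\qquad\frac1m\sum_{i=1}^k\Big(\frac{10H\beta_i}{i}+\tau^2\beta_i^2\Big)\le\frac18 .$$

These comparison stepsizes appear only in the analysis.

**Theorem 1.** *Let Assumption 1 and Conditions (C.i)–(C.ii) hold. Let $\beta_i\le\alpha_i$ be admissible, and assume (C.iii) unless $\beta_i=\alpha_i$ for all $i$. Define*
$$\Gamma_i=3\bar\sigma^2\beta_i^2+\delta(\alpha_i-\beta_i)+2\rho^2(\alpha_i-\beta_i)^2 .$$
*Then iteration (3) satisfies*
$$\mathbb E\Delta(x_k)\le\frac{2}{k\beta_k}\Big(R^2+2\sum_{i=1}^k\Gamma_i\Big).$$
*If $D_h(x^\star,x)\le R^2/2$ for all $x\in\mathcal X$, then each $\Gamma_i$ may be multiplied by $i\beta_k/(k\beta_i)\le1$.*

The proof, in Appendix A.1, splits each step into a part of length $\beta_i$ and an excess. The first part drives the accelerated analysis, and (C.iii) limits the harm done by the excess.

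To recover the accelerated theorem of [4, §3.2], take $H=\tau=G=0$ and $\alpha_i=\beta_i=(8L/i+\eta_0\sqrt i)^{-1}$. On a bounded domain this gives
$$\mathbb E\Delta(x_k)\le\frac{16LR^2}{k^2}+\frac{2\eta_0R^2}{\sqrt k}+\frac{12\sigma^2}{m\eta_0\sqrt k}.$$

### 3.2. Optimal rates and robustness

For $B>0$, define $\gamma(B)$ by
$$\frac1{\gamma(B)}=8L+\frac{160Hk}m+\frac{4\tau k^{3/2}}{\sqrt m}+\frac{3\bar\sigma k^{3/2}}B .$$

**Corollary 1.** *Let Assumption 1 and Conditions (C.i)–(C.ii) hold.*

*(a) The stepsizes $\alpha_i=i\gamma(R)$ give $\mathbb E\Delta(x_k)\le640\,\mathcal E(k,R)$.*

*(b) Under (C.iii), arbitrary stepsizes give*
$$\mathbb E\Delta(x_k)\le640\,\mathcal E(k,B)+\frac{4B^2}{k^2}\max_{i\le k}\frac i{\alpha_i},\qquad B^2:=R^2+2\sum_{i=1}^k(\delta\alpha_i+2\rho^2\alpha_i^2).$$

*Proof.* Take $\beta_i=i\gamma$. In (a) use $B=R$ and $\gamma=\gamma(R)$. In (b) use $\gamma=\min\{\gamma(B),\min_{i\le k}\alpha_i/i\}$. Since $\sum_{i\le k}i^2\le k^3$, the sequence is admissible and $6\bar\sigma^2\sum_i\beta_i^2\le B^2$. Theorem 1 then bounds the error by $4B^2/(k^2\gamma)$. ∎

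Thus overly long steps have only a polynomial cost. For example, the proximal model with the constant stepsize $R\sqrt m/(\sigma\sqrt k)$ has $B^2=5R^2$. It attains $O(\mathcal E(k,R))$ without knowing $L,G,H$ or $\tau$.

## 4. Interpolation Problems

Following [1, 4], we call (1) an *interpolation problem* if $x^\star$ minimizes $F(\cdot;s)+r$ over $\mathcal X$ for almost every $s$. Every point of $\mathcal X^\star$ then has this property. The proximal model is exact for such problems. So are both truncated models when they are truncated at the samplewise minima, which are typically zero.

Our results use only exactness. They therefore also apply without interpolation when the values $F(x^\star;s)+r(x^\star)$ are available, as in [8], by taking $\Lambda_k=c_k$.

### 4.1. Upper bounds without parameters

**Theorem 2.** *Let Assumption 1 hold, let the models satisfy (C.i)–(C.ii) and be exact, and take $\alpha_i=\infty$. Then for every $k\ge1$,*
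$$\mathbb E\Delta(x_k)\le640\,\mathcal E(k,R).$$
*Moreover, almost surely $\sum_i\|z_i-z_{i-1}\|^2\le R^2$, and all of $x_k,y_k,z_k$ lie within distance $R$ of $x^\star$.*

*Proof.* The first claim is Corollary 1(b) with $B=R$. The second follows by summing Lemma 2(c), since $x_k$ and $y_k$ are convex combinations of the $z_i$. ∎

The method does not depend on the constants, so the bound holds for the best choice of them. For instance, suppose that $f'$ is $\nu$-Hölder with constant $L_\nu$. Then (4) holds with $L=2L_\nu u^{\nu-1}$ and $G=L_\nu u^\nu$ for every $u>0$. Choosing $u=Rk^{-3/2}$ turns the two deterministic terms into the optimal $O(L_\nu R^{1+\nu}k^{-(1+3\nu)/2})$.

The projection also prevents a single bad sample from doing much harm. To make this precise we need the constraints to be inactive.

**Assumption 2.** We have $r=0$ and $f'(x^\star)=0$, and (4) holds for all $x\in\mathbb R^n$ and $y\in\mathcal X$.

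**Theorem 3.** *Under the conditions of Theorem 2 and Assumption 2, for all $k\ge1$ and $t\ge1$,*
$$\mathbb P\big(\Delta(x_k)>4000\,\mathcal E(k/t,R)\big)\le e^{-t}.$$

The proof is in Appendix A.2. It uses no tail condition beyond (5), and the method does not depend on $t$.

### 4.2. Upper bounds under a growth condition

We now specialize to the Euclidean case and write $D(x)=\operatorname{dist}(x,\mathcal X^\star)$.

**Assumption 3.** The conditions of Theorem 2 hold at every $x^\star\in\mathcal X^\star$, with the same constants. For some $\lambda>0$ and $p\ge1$, we have $\Delta(x)\ge\lambda D(x)^p$ on $\mathcal X$.

The time needed to halve the distance from radius $R$ is of order
$$K(R):=1+\sqrt{\frac{LR^{2-p}}\lambda}+\frac{HR^{2-p}}{\lambda m}+\frac{\tau^2R^{4-2p}}{\lambda^2m}+\frac{\bar\sigma^2R^{2-2p}}{\lambda^2}.$$
Indeed, a term-by-term comparison gives
$$\mathcal E(bK(R),R)\le4\lambda R^p/\sqrt b\qquad(b\ge1). \tag{6}$$

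Let $D_0=D(w_0)$. Let $T_\epsilon$ be the number of iterations that the restart scheme performs before it first has $D(w_j)\le\epsilon$. By Theorem 2, all later iterates stay within $\epsilon$ of $\mathcal X^\star$.

**Theorem 4.** *Let Assumption 3 hold and let $0<\epsilon\le D_0$. Suppose that $K(R)\le K_0+K_1(\epsilon/R)^q$ for $R\in[\epsilon,D_0]$, where $K_0\ge1$, $K_1\ge0$, and $q>0$.*

*(i) For a constant $C$ depending only on $p$ and $q$,*
$$\mathbb ET_\epsilon\le C\Big(K_0\log\frac{2D_0}\epsilon+K_1\Big).$$

*(ii) Suppose also that Assumption 2 holds at every $x^\star\in\mathcal X^\star$. For each $\eta\in(0,1]$ there is $C=C(p,q,\eta)$ such that for all $t\ge1$, with probability at least $1-e^{-t}$,*
$$T_\epsilon\le C\Big(K_0\Big(\log\frac{2D_0}\epsilon+t^{1+\eta}\Big)+K_1t\Big).$$

For quadratic growth, take $p=q=2$ and
$$K_0=1+\sqrt{\frac L\lambda}+\frac H{\lambda m}+\frac{\tau^2}{\lambda^2m},\qquad K_1=\frac{\bar\sigma^2}{\lambda^2\epsilon^2}.$$
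For $p>2$, take $K_0=1$, $K_1=K(\epsilon)$, and $q=(p-2)/2$. For sharp growth ($p=1$) with $L=H=\tau=0$, take $K_0=1+\bar\sigma^2/\lambda^2$ and $K_1=0$. The algorithm is the same in every case.

**Example.** To find a point in $\bigcap_iC_i$ for closed convex sets $C_i$, take $F(x;i)=\frac12\operatorname{dist}(x,C_i)^2$. Then $L\le1$, $H=2$, and $G=\sigma=\tau=0$. If $f\ge\lambda D^2$, the scheme needs $O((\sqrt{L/\lambda}+1/(\lambda m))\log(2D_0/\epsilon))$ expected rounds of $m$ parallel projections, with no spectral information.

We begin the proof with a bound for a single epoch.

**Lemma 1.** *For each $\kappa\in(0,1)$ there is $C_\kappa\ge1$, depending only on $\kappa$ and $p$, such that an epoch of length $T\ge C_\kappa aK(D(w))$ from $w\notin\mathcal X^\star$ returns a point $w^+$ with*
$$\mathbb E[D(w^+)^a]\le(\kappa D(w))^a .$$
*This holds for $a=1$, and in the setting of Theorem 4(ii) it holds for all real $a\ge1$.*

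*Proof.* Let $x^\star$ be the projection of $w$ on $\mathcal X^\star$, and let $R=D(w)$. Jensen's inequality, Theorem 2, and (6) give $(\mathbb ED(w^+))^p\le2560R^p/\sqrt{C_\kappa}$. This settles the case $a=1$.

For general $a$, apply Theorem 3 with $t=a\log(3/\kappa)$. When $C_\kappa$ is large, (6) gives $D(w^+)\le\kappa R/2$ except with probability $(\kappa/3)^a$. We always have $D(w^+)\le R$, and $2^{-a}+3^{-a}\le1$. ∎

*Proof of Theorem 4.* We may increase $K_1$ so that $K_1\ge K_0$. In case (i) take $\eta=1$. Define
$$g=6\cdot2^{1+1/\eta},\qquad\kappa=\min\{2^{-g-6},2^{-1-1/q}\},\qquad\bar K=2C_\kappa K_0,\qquad R_0=\epsilon(K_1/K_0)^{1/q}.$$

By Theorem 2, no epoch increases the distance to a given minimizer. Hence $D$ is nonincreasing along the restart points, and any restart point $w'$ that follows $w$ satisfies
$$D(w)-D(w')\le\|w'-w\|\le2D(w). \tag{7}$$

Put $\tilde D=D\,\mathbf 1\{D>R_0\}$. We have $K(R)\le2K_0$ on $[R_0,D_0]$. By Lemma 1, an epoch of length at least $a\bar K$ therefore multiplies the conditional $a$-th moment of $\tilde D$ by at most $\kappa^a$.

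*Step 1: a phase that starts behind schedule catches up.* If $D(w_j)>R_0$, define
$$N_j=3+\log_2\frac{D_0}{D(w_j)},\qquad Y_j=\frac{2^j}{\bar KN_j}.$$
Otherwise let $Y_j=0$. We always have $Y_{j+1}\le2Y_j$. We claim that when $Y_j\ge1$,
$$Y_{j+1}\le2^{-1/\eta}Y_j \tag{8}$$
except with conditional probability at most $1/16$ in case (i), and at most $2\cdot2^{-2^j/\bar K}$ in case (ii).

The last epoch before $v_j$ has length $2^j\ge\bar K$. Use $a=1$ in case (i) and $a=2^j/\bar K$ in case (ii). Markov's inequality gives $\tilde D(v_j)\le D(w_j)/2$ except with probability $(2\kappa)^a$. If $\tilde D(v_j)=0$, then (8) holds.

Otherwise $D(v_j)\le D(w_j)/2$, and (7) yields
$$\|v_j-w_0\|\in[D_0/2,\,2D_0],\qquad\|v_j-w_j\|\in[D(w_j)/2,\,2D(w_j)].$$
The base-two logarithm of their ratio thus lies in $[N_j-5,N_j-1]$. Since $3\le N_j\le2^j$, it follows that
$$N_j/6\le\max\{1,N_j-5\}\le n_j\le N_j .$$

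Each of the next $n_j$ epochs therefore has length at least $\bar KY_j$. Now use $a=1$ in case (i) and $a=Y_j$ in case (ii). We obtain $\tilde D(w_{j+1})\le2^{-gn_j}D(w_j)$ except with probability
$$(2^g\kappa)^{an_j}\le2^{-6an_j}.$$
This is at most $2^{-6}$ in case (i), and at most $2^{-Y_jN_j}=2^{-2^j/\bar K}$ in case (ii). Outside this event, either $Y_{j+1}=0$ or $N_{j+1}\ge gn_j\ge2^{1+1/\eta}N_j$. Both alternatives give (8), and adding the two failure probabilities proves the claim.

*Step 2: reaching $R_0$.* Let $J=\min\{j:D(w_j)\le R_0\}$ and $\bar N=3+\log_2(D_0/\epsilon)$. If $j<J$, then $Y_j\ge2^j/(\bar K\bar N)$.

In case (i), Step 1 gives $\mathbb EY_{j+1}^2\le4+(\frac14+\frac4{16})\mathbb EY_j^2$. Since $Y_0\le1$, we have $\mathbb EY_j^2\le8$ for all $j$. Thus $\mathbb P(J>j)\le8(\bar K\bar N/2^j)^2$, and summing gives $\mathbb E2^J=O(\bar K\bar N)$.

In case (ii), let $j_0$ be the first index with $2^{j_0}\ge5\bar Kt$, so that $Y_{j_0}\le10t$. The failure probabilities for $j\ge j_0$ sum to at most $4\cdot2^{-5t}\le e^{-t}/2$. When no failure occurs, induction gives
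$$Y_j\le\max\{2,\ 10t\cdot2^{-(j-j_0)/\eta}\}\qquad(j\ge j_0).$$
So $Y_j\le2$ once $2^{j-j_0}\ge(5t)^\eta$. If also $2^j>2\bar K\bar N$, then $j\ge J$. Hence $2^J=O(\bar K(\bar N+t^{1+\eta}))$.

*Step 3: from $R_0$ to $\epsilon$.* We claim that a phase $j\ge J$ with $2^j\ge8aC_\kappa K_1$ ends within distance $\epsilon$, except with conditional probability $4^{-a}$.

Let $l_*=\lceil\log_2(K_1/K_0)\rceil$ and $R_l=\max\{\epsilon,2^{-l/q}R_0\}$. Then $R_{l_*}=\epsilon$, and $K(R)\le2^{l+1}K_0$ on $[R_l,D_0]$. Since $2^j\ge a2^{l_*+1}\bar K$, we can label the last $l_*+2$ epochs before $v_j$ by $l=0,\dots,l_*+1$, and epoch $l$ has length at least $a2^l\bar K$.

Let $X_l$ be the distance after epoch $l$, so $X_0\le R_0$. Lemma 1, monotonicity, and Minkowski's inequality give
$$\|X_l\|_{L^a}\le\kappa\|X_{l-1}\|_{L^a}+R_l .$$
Since $2\kappa R_{l-1}\le R_l$, induction gives $\|X_l\|_{L^a}\le2R_l$ for $l\le l_*$. Applying Lemma 1 to the final epoch,
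$$\mathbb E\big[X_{l_*+1}^a\mathbf 1\{X_{l_*+1}>\epsilon\}\big]\le(2\kappa\epsilon)^a .$$
The claim follows because $2\kappa\le1/4$.

To finish case (i), take $a=1$ and let $J'\ge J$ be the first phase to which the claim applies. Then $2^{J'}\le2^J+16C_\kappa K_1$, and
$$\mathbb ET_\epsilon\le8\,\mathbb E[2^{J'}]\sum_{i\ge0}2^i4^{-i}=16\,\mathbb E[2^{J'}].$$
In case (ii), take $a=2t$. The first eligible phase then succeeds except with probability $4^{-2t}\le e^{-t}/2$. ∎

The expectation bounds in Theorems 2 and 4 are sharp, as the next section shows. We do not claim the same of the tail bounds. In particular, we do not know whether Theorem 4(ii) holds with $\eta=0$, or whether it needs Assumption 2.

## 5. Optimality in Interpolation Problems

When $F(\cdot;s)=f$, the problem interpolates and minibatching adds no information. The classical bounds for deterministic first-order methods in high dimension then apply, even if the optimal value is known [18, 19]. The worst-case error is $\Omega(LR^2/k^2)$ for smooth functions and $\Omega(GR/\sqrt k)$ for Lipschitz functions. Under strong convexity, with $L/\lambda$ larger than a numerical constant, $\Omega(\sqrt{L/\lambda}\log(R/\epsilon))$ iterations are necessary. It remains to treat the noise terms.

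### 5.1. A lower bound for regression problems

The next bound applies to every estimator that sees $N=km$ sampled functions in full. Its construction adapts the random-coordinate example of [4, §5.2] so that it gives a bound in probability.

**Theorem 5.** *Fix $R,\lambda>0$, $\pi\in(0,1)$, and $N\ge1$. For large $n$, there is a family of interpolation problems on $\mathcal X=[-R/\sqrt n,R/\sqrt n]^n$ with $\|x^\star\|_2=R$ and*
$$f(x)=\lambda\|x-x^\star\|_2^2,\qquad\mathbb E\|F'(x;S)-f'(x)\|_2^2=\chi\|x-x^\star\|_2^2,\qquad\chi=4\lambda^2\frac{1-\pi}\pi .$$
*For every estimator $\hat x$, some problem in the family has $\|\hat x-x^\star\|_2^2\ge R^2(1-\pi)^N/4$ with probability at least $1/2$.*

*Proof.* Let $F(x;s)=\frac\lambda\pi\sum_js_j(x_j-x_j^\star)^2$, where the $s_j$ are independent Bernoulli$(\pi)$ variables. Draw $x^\star$ uniformly from the vertices of $\mathcal X$. Each coordinate is unobserved in all $N$ samples with probability $(1-\pi)^N$. Given the data, the unobserved signs are independent and uniform.

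The number of coordinates with $\hat x_jx_j^\star\le0$ therefore stochastically dominates a Binomial$(n,(1-\pi)^N/2)$ variable. For large $n$, this number is at least $n(1-\pi)^N/4$ with probability at least $1/2$. Each such coordinate contributes at least $R^2/n$ to the squared error. ∎

These problems satisfy Assumption 1 whenever $2\lambda\le L$ and $\chi\le\max\{\lambda H,\tau^2,\sigma^2/(4R^2)\}$. Take $\pi=1/(2N)$, so that $\chi\le8\lambda^2N$ and $(1-\pi)^N\ge1/2$, and take $\lambda$ as large as these constraints allow. This gives the minimax lower bound
$$\mathbb E\Delta(\hat x)\gtrsim\min\Big\{LR^2,\ \frac{HR^2}{km}+\frac{\tau R^2+\sigma R}{\sqrt{km}}\Big\}.$$
It matches Theorem 2, because $\Delta(x_k)\le LR^2/2$ holds there as well when $r=0$, $G=0$, and $f'(x^\star)=0$.

For quadratic growth, fix $\lambda\le L/2$ and choose $\pi$ so that $\chi=\max\{\lambda H,\tau^2\}$. Then $(1-\pi)^N\ge e^{-4\lambda^2N/\chi}$. Reaching distance $\epsilon$ with probability greater than $1/2$ thus requires
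$$k\ge\max\Big\{\frac H{4\lambda m},\frac{\tau^2}{4\lambda^2m}\Big\}\log\frac{R^2}{4\epsilon^2}.$$
Taking instead $R=3\epsilon$ and $\pi=1/(2N)$ shows that $k\gtrsim\sigma^2/(m\lambda^2\epsilon^2)$ is also necessary. By Markov's inequality, bounds of the same order hold for the expected time. They match Theorem 4(i).

### 5.2. A lower bound without interpolation

One might hope that some parameter-free method attains $C(\mathcal E(k,R)+\delta)$ on all problems with nonnegative losses, where $\delta$ is the accuracy of truncation at zero. A rare-sample argument, of the type used in [2, 3, 13], rules this out.

**Proposition 1.** *Let $\hat x\in\mathbb R$ be any estimator based on $N$ sampled functions. Suppose that $\mathbb E(\hat x-1)^2\le1/8$ when every sample equals $(x-1)^2$. Then there are problems with nonnegative quadratic losses, $x^\star=0$, and $f(x^\star)\le2$, on which $\mathbb E\Delta(\hat x)$ is arbitrarily large.*

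*Proof.* Let $\pi=1/(2N)$ and $A\ge1/\pi$. Let the loss be $(x-1)^2$ with probability $1-\pi$, and $A\big(x+\frac{1-\pi}{\pi A}\big)^2$ otherwise. Then $x^\star=0$, $f(0)\le2$, and $\Delta(x)\ge\pi Ax^2$.

With probability at least $1/2$, every sample equals $(x-1)^2$. On that event, $\hat x\ge1/2$ with conditional probability at least $1/2$. Hence $\mathbb E\Delta(\hat x)\ge\pi A/16$. ∎

With $z_0=0$, the hoped-for guarantee implies the hypothesis of Proposition 1 once $k^2\ge16C$. Letting $R\downarrow0$, it also bounds the error on the constructed problems by $2C$, a contradiction.

## Appendix A. Proofs of the non-asymptotic upper bounds

Define $A_k=k(k+1)/2$, $\Delta_k=\Delta(x_k)$, $V_k=D_h(x^\star,z_k)$, and
$$d_k=z_k-z_{k-1},\qquad u_k=\Phi_k(z_k)-c_k,\qquad\xi_k=F_k'(y_k)-f'(y_k),$$
$$\ell_k(x)=f(y_k)+\langle f'(y_k),x-y_k\rangle+r(x)-\phi(x^\star).$$
The first lemma collects standard one-step estimates [4, 15, 23].

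**Lemma 2.** *For every $k\ge1$:*

*(a) $A_k\Delta_k\le A_{k-1}\Delta_{k-1}+k\ell_k(z_k)+L\|d_k\|^2+kG\|d_k\|$.*

*(b) $\ell_k(z_k)\le u_k+e_k+\|\xi_k\|_*\|d_k\|$, where $\mathbb E_{k-1}e_k=0$.*

*(c) $V_k\le V_{k-1}-\alpha_ku_k-\frac12\|d_k\|^2$. If $\alpha_k=\infty$, then $u_k=0$.*

*Proof.* We have $x_k-y_k=\theta_kd_k$, and $\ell_k$ is convex with $\ell_k\le\Delta$. So (4) gives
$$\Delta_k\le(1-\theta_k)\Delta_{k-1}+\theta_k\ell_k(z_k)+\tfrac L2\theta_k^2\|d_k\|^2+G\theta_k\|d_k\|.$$
Multiplying by $A_k$ proves (a), since $A_k(1-\theta_k)=A_{k-1}$, $A_k\theta_k=k$, and $A_k\theta_k^2\le2$.

For (b), the inequality $\Phi_k(z_k)\ge\operatorname{lin}_k(z_k)$ rearranges to $\ell_k(z_k)\le u_k+e_k-\langle\xi_k,d_k\rangle$, where
$$e_k=[F_k(x^\star)-f(x^\star)]-[F_k(y_k)-f(y_k)]-\langle\xi_k,z_{k-1}-y_k\rangle .$$

For (c), recall the three-point inequality [4, Appendix A]. If $\varphi$ is convex and $z^+$ minimizes $\varphi+D_h(\cdot,z)$ over $\mathcal X$, then for all $x\in\mathcal X$,
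$$\varphi(z^+)+D_h(z^+,z)\le\varphi(x)+D_h(x,z)-D_h(x,z^+).$$
Apply this at $x=x^\star$ with $\varphi=\alpha_k\Phi_k$, using $\Phi_k(x^\star)\le c_k$. If $\alpha_k=\infty$, take $\varphi$ to be the indicator of $\{\Phi_k\le c_k\}$; exactness gives $u_k=0$. ∎

The noise is measured at $y_k$, while progress is measured at $x_k$. The next lemma connects the two. It is a counterpart of a step in [24] that needs no smoothness of the samples.

**Lemma 3.** *Let $b_1=\|z_0-x^\star\|$, and let $b_k=\|z_{k-1}-x_{k-1}\|$ for $k\ge2$. Then*
$$k^2\psi(y_k)\le8A_{k-1}\Delta_{k-1}+4Lb_k^2+4kGb_k .$$

*Proof.* For $k=1$ this follows from (4) at $x^\star$. For $k\ge2$, iteration (3) gives
$$y_k-x_{k-1}=\theta_k(z_{k-1}-x_{k-1})=\tfrac{k-2}{k+1}(x_{k-1}-x_{k-2}).$$
The reflected point $y'=2x_{k-1}-y_k$ therefore lies between $x_{k-1}$ and $x_{k-2}$. In particular $y'\in\mathcal X$ and $\psi(y')\ge0$.

Apply (4) with base point $x_{k-1}$ to both $y_k$ and $y'$, and add. The linear terms cancel, leaving
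$$\psi(y_k)+\psi(y')\le2\psi(x_{k-1})+L\theta_k^2b_k^2+2G\theta_kb_k .$$
Now use $\psi\le\Delta$, $k\theta_k\le2$, and $k^2\le4A_{k-1}$. ∎

### A.1. Proof of Theorem 1

Let $\gamma_i=\beta_i/i$ and $\omega_i=\alpha_i-\beta_i$. Combining the three parts of Lemma 2 and using $\gamma_iL\le1/8$,
$$\gamma_iA_i\Delta_i+V_i\le\gamma_iA_{i-1}\Delta_{i-1}+V_{i-1}+\beta_ie_i-\omega_iu_i+\beta_i(\|\xi_i\|_*+G)\|d_i\|-\tfrac38\|d_i\|^2 .$$

Young's inequality gives
$$\beta_i(\|\xi_i\|_*+G)\|d_i\|\le2\beta_i^2(\|\xi_i\|_*^2+G^2)+\tfrac14\|d_i\|^2 .$$
The term $\omega_iu_i$ vanishes if $\omega_i\in\{0,\infty\}$. Otherwise (C.iii) gives
$$-\omega_iu_i\le\omega_i\delta_i-\omega_i\langle\zeta_i,z_{i-1}-x^\star\rangle+2\omega_i^2\|\zeta_i\|_*^2+\tfrac18\|d_i\|^2 .$$

The $\|d_i\|^2$ terms cancel. Write $U_i=A_i\mathbb E\Delta_i$ and $\bar V_i=\mathbb EV_i$. Taking conditional and then total expectations,
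$$\gamma_iU_i+\bar V_i\le\gamma_iU_{i-1}+\bar V_{i-1}+\delta\omega_i+2\rho^2\omega_i^2+2\beta_i^2\big(G^2+\mathbb E\|\xi_i\|_*^2\big). \tag{9}$$

Suppose that a number $W$ satisfies $\gamma_iU_{i-1}\le W$ and $\bar V_j\le W$ for all $j<i$. By convexity, $\mathbb E\|y_i-x^\star\|^2\le2W$ and $\mathbb Eb_i^2\le8W$. Lemma 3 and the inequality $4\beta_iGb_i\le b_i^2+4\beta_i^2G^2$ then give
$$\beta_i^2\,\mathbb E\psi(y_i)\le\gamma_i\big(20W+4\beta_i^2G^2\big).$$
Substitute this and (5) into (9). Admissibility implies $H\gamma_i/m\le1/80$, so
$$\gamma_iU_i+\bar V_i\le\gamma_iU_{i-1}+\bar V_{i-1}+\Gamma_i+\varepsilon_iW,\qquad\varepsilon_i:=\frac{40H\gamma_i+4\tau^2\beta_i^2}m . \tag{10}$$
Admissibility also gives $\sum_{i\le k}\varepsilon_i\le1/2$.

For the first claim, take $W=R^2+2\sum_{i\le k}\Gamma_i$. We show by induction that $\gamma_jU_j+\bar V_j\le W$ for $j\le k$, starting from $U_0=0$ and $\bar V_0\le R^2/2$. If the bound holds before $j$, then (10) applies for all $i\le j$, because $\gamma_i$ is nonincreasing. Summing,
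$$\gamma_jU_j+\bar V_j\le\tfrac12R^2+\sum_{i\le k}\Gamma_i+\tfrac12W=W .$$
Since $\gamma_kA_k\ge k\beta_k/2$, the first claim follows.

For a bounded domain, let $U=R^2/\gamma_k+2\sum_{i\le k}\Gamma_i/\gamma_i$. We show by induction that $U_j\le U$. If this holds before $j$, then (10) applies at each step $i\le j$ with $W=\gamma_iU$. Divide by $\gamma_i$ and sum. Summation by parts gives $\sum_{i\le j}(\bar V_{i-1}-\bar V_i)/\gamma_i\le R^2/(2\gamma_k)$, so $U_j\le U/2+U/2$. Dividing the case $j=k$ by $A_k$ proves the second claim. ∎

### A.2. Proof of Theorem 3

If $t>k$, then Theorem 2 and (4) give $\Delta_k\le LR^2/2+GR\le\mathcal E(k/t,R)$ almost surely. Assume therefore that $t\le k$. Set $c=2000$ and
$$M=ck^2\mathcal E(k/t,R)=c\Big(Lt^2R^2+\frac{HR^2kt}m+\Big(\frac{\tau R}{\sqrt m}+\bar\sigma\Big)Rk^{3/2}\sqrt t\Big).$$
Let $I$ be the first index with $A_I\Delta_I>M$. It suffices to show that $I>k$ with probability at least $1-e^{-t}$.

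*Bounds up to time $I$.* We have $\psi=\Delta$, and $b_i\le2R$ by Theorem 2. For $i\le I\wedge k$, Lemma 3 thus gives $i^2\Delta(y_i)\le9M$. With $\varsigma_i^2=\mathbb E_{i-1}\|\xi_i\|_*^2$, the noise bound (5) yields
$$\sum_{i\le I\wedge k}i^2\varsigma_i^2\le\frac{k^3(\sigma^2+\tau^2R^2)+9HkM}m\le\frac{10M^2}{ctR^2}. \tag{11}$$

Under Assumption 2, $x^\star$ minimizes $f$ over $\mathbb R^n$. Minimizing the right side of (4) over $x\in\mathbb R^n$ therefore shows that $\|f'(y)\|_*\le G+\sqrt{2L\Delta(y)}$. Since $t\le k$, for $i\le I\wedge k$ we obtain
$$i\|f'(y_i)\|_*\le kG+\sqrt{18LM}\le\Xi:=\frac{5M}{\sqrt c\,tR}.$$

*Two supermartingales.* Define
$$Q_i=\mathbb E_{i-1}\|d_i\|^2,\qquad\mu_i=i\langle f'(y_i),d_i-\mathbb E_{i-1}d_i\rangle\,\mathbf 1\{i\le I\}.$$
Since $\|d_i\|\le R$, we have $|\mu_i|\le2\Xi R$. Also $\mathbb E_{i-1}\mu_i=0$ and $\mathbb E_{i-1}\mu_i^2\le\Xi^2Q_i$.

Recall that $e^x\le1+x+x^2$ on $[-1,1]$ and $e^{-x}\le1-x/2$ on $[0,1]$. Consequently, both
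$$\exp\sum_{i\le j}\Big(\frac{Q_i}{2R^2}-\frac{\|d_i\|^2}{R^2}\Big)\qquad\text{and}\qquad\exp\sum_{i\le j}\Big(\frac{\mu_i}{2\Xi R}-\frac{Q_i}{4R^2}\Big)$$
are supermartingales in $j\le k$. With probability at least $1-2e^{-2t}\ge1-e^{-t}$, both are at most $e^{2t}$ at $j=k$. On this event, the bound $\sum_i\|d_i\|^2\le R^2$ gives
$$\sum_{i\le k}Q_i\le6tR^2,\qquad\sum_{i\le k}\mu_i\le7t\,\Xi R=\frac{35M}{\sqrt c}. \tag{12}$$

*Conclusion.* Lemma 2(b) with $u_i=0$ gives $\mathbb E_{i-1}\ell_i(z_i)\le\varsigma_i\sqrt{Q_i}$. Because $r=0$, the function $\ell_i$ is affine, so for $i\le I$,
$$i\,\ell_i(z_i)\le i\varsigma_i\sqrt{Q_i}+\mu_i .$$
Sum Lemma 2(a) up to $j=I\wedge k$. Cauchy–Schwarz, (11), and (12) give
$$A_j\Delta_j\le LR^2+GRk^{3/2}+\frac{(\sqrt{60}+35)M}{\sqrt c}\le\Big(\frac1c+\frac{43}{\sqrt c}\Big)M<M .$$
Hence $I>k$, and $\Delta_k\le2M/k^2=4000\,\mathcal E(k/t,R)$. ∎
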